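# The most entangled cut of a random quantum critical chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The disorder-averaged entanglement entropy across a cut of a random-singlet chain grows as $(\ln 2/6)\ln L$. We determine the largest entanglement found in a single sample. For the exact ground state of the random XX chain, at any strength of disorder and for every positive Rényi index, we prove that it equals $a_*\ln L-\frac{3}{2t_*}\ln\ln L+o(\ln\ln L)$, with explicit constants $a_*\approx0.577$ and $t_*\approx3.61$. The first term confirms a renormalization-group prediction. The second is new, and has the form characteristic of branching random walks. We also find all exponential moments of the entropy up to constant factors, and the bond-dimension exponent of matrix product approximations. The results extend to the critical random Ising chain.

## 1. Introduction

Entanglement at an infinite-randomness fixed point fluctuates strongly from one position to another. Its average defines an effective central charge [1, 2]. The cost of representing a given sample as a matrix product state is set instead by the sample's most entangled cut, which is the subject of this article.

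In this introduction we define the model, recall earlier work and state the results. Section 2 writes the entropy as a sum over energy scales, and Section 3 compares that sum with a singlet count. Section 4 finds the maximum. Section 5 treats the Ising chain and matrix product states, and Section 6 lists open problems.

### 1.1 Entanglement across a cut

We consider the open XX chain with an even number of sites,
$$H=\tfrac12\sum_{i=1}^{L-1}J_i\,(\sigma^x_i\sigma^x_{i+1}+\sigma^y_i\sigma^y_{i+1}).\tag{1}$$
The couplings $J_i\in(0,1]$ are independent, and their law depends only on the parity of $i$. We assume that $\mathbb E\ln J_i$ is the same for both parities, that $\mathbb E J_i^{-c}<\infty$ for some $c>0$, and that the couplings are not all deterministic. This includes the box distribution and arbitrarily weak binary disorder. We extend the sequence $J_i$ to all integers.

The ground state is unique. Let $\rho_x$ be its reduced density matrix on sites $1,\dots,x$, and let
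$$S_\alpha(x)=\frac{1}{1-\alpha}\ln\operatorname{Tr}\rho_x^\alpha,\qquad 0<\alpha\le\infty .$$
The von Neumann entropy is the limit $\alpha\to1$. We write $d=\min(x,L-x)$.

### 1.2 Infinite randomness and rare cuts

The real-space renormalization group (RSRG) describes the ground state as a product of singlets [3]. Refael and Moore counted the singlets that form over a bond and obtained a mean entropy $(\ln2/6)\ln d$ per cut [1, 2], which Laflorencie confirmed numerically [4].

Fagotti, Calabrese and Moore found the generating function of this count [5]. The same function governs Sinai's walk [6], and Cheliotis derived it rigorously for a Brownian environment [7]. The work closest to ours is that of Devakul, Majumdar and Huse [8]. They computed the large-deviation function within the RSRG, placed the most entangled bonds of the Ising chain near $0.417\ln L$ bits, and discussed the consequences for matrix product states.

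The analytic results of [1, 5, 8] concern the approximate singlet state. A rigorous logarithmic lower bound is known for the mean entropy of a different system, the random dimer model [9]. For the maximum, one must control the exact state on events of probability $1/L$, and must also account for correlations between cuts.

### 1.3 Results

Define
$$\Lambda(t)=\frac{\sqrt{5+4\cdot2^t}-3}{4},\qquad a_*=\min_{t>0}\frac{1+\Lambda(t)}{t}\approx0.577,\tag{2}$$
and let $t_*\approx3.61$ be the minimizer.

**Theorem 1.** For every $\alpha\in(0,\infty]$, in probability as $L\to\infty$,
$$\max_xS_\alpha(x)=a_*\ln L-\frac{3}{2t_*}\ln\ln L+o(\ln\ln L).\tag{3}$$

**Theorem 2.** For every $\alpha\in(0,\infty]$ and real $t$, there are constants $c,C>0$ such that, for all $L$ and $x$,
$$c\,d^{\Lambda(t)}\le\mathbb E\,e^{tS_\alpha(x)}\le C\,d^{\Lambda(t)}.\tag{4}$$

Theorem 2 proves the exponents predicted in [5, 8], and $\Lambda'(0)=\ln2/6$ is the Refael–Moore coefficient. The maximum is about five times the mean. It also exceeds the von Neumann entropy $\frac16\ln L$ of the pure chain [10].

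We know of no earlier prediction of the second term in (3). Treating the cuts as independent would suggest the coefficient $1/(2t_*)$. The factor $3$ is the one Bramson found for branching Brownian motion [11].

Below, $c$ and $C$ denote positive constants that may depend on $\alpha$, $t$ and the law of the couplings.

## 2. Entanglement as a sum over energy scales

Everything in this section holds for an arbitrary realization of the couplings.

### 2.1 An exact formula

The Jordan–Wigner transformation turns (1) into free fermions with hopping matrix $h_{i,i+1}=J_i$. Let $P_-$ and $P_+$ project to the left and right of the cut, and put $B=P_-\operatorname{sgn}(h)P_+$. If $\sigma_1\ge\sigma_2\ge\dots$ are the singular values of $B$, then [12]
$$S_\alpha=\sum_js_\alpha(\sigma_j).$$
Here $s_\alpha(\sigma)$ is the Rényi entropy of $(\nu,1-\nu)$, where $4\nu(1-\nu)=\sigma^2$. We will use
$$s_\alpha(\sigma)\le\min(\ln2,\,2\sigma^{2\alpha})\quad(\alpha\le\tfrac12),\qquad s_\infty(\sigma)\ge\ln2-\sqrt{2(1-\sigma)}.\tag{5}$$
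Since $S_\alpha$ decreases with $\alpha$, these cases suffice. Set $p=\min(2\alpha,1)$ and $q=p/8$. The quantity $\|A\|_p^p=\sum_j\sigma_j(A)^p$ is subadditive.

Let $h_s$, $s=\pm$, be the two decoupled halves, and let $|s\rangle$ be the site of $h_s$ adjacent to the cut. For $\omega=e^{-\Gamma}$, let $v_s(\Gamma)$ be the unit vector along $(h_s-i\omega)^{-1}|s\rangle$. The spectral measure of $|s\rangle$ is even, so $\langle s|(h_s-i\omega)^{-1}|s\rangle=ia_s$ with $a_s>0$.

Put $u=\ln(J_x^2a_-a_+)$. The off-diagonal block of the full resolvent has rank one:
$$P_-(h-i\omega)^{-1}P_+=-\frac{v_-v_+^T}{2\omega\cosh(u/2)}.$$
Because $\operatorname{sgn}h=\frac2\pi\int_0^\infty\operatorname{Re}(h-i\omega)^{-1}d\omega$, we have $B=B_{\mathbb R}$, where
$$B_I=-\frac1\pi\int_I\frac{\operatorname{Re}(v_-v_+^T)}{\cosh(u/2)}\,d\Gamma=P_-F_I(h)P_+ .\tag{6}$$
Each function $F_I(E)$ has the sign of $E$, and the $|F_I|$ add up to one over any partition of the line.

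Let $\theta_s=\|\operatorname{Im}v_s\|^2$. Differentiating with respect to $\Gamma$ in the spectral representation gives
$$(\ln a_s)'=2\theta_s-1,\qquad\|v_s'\|^2=\theta_s(1-\theta_s),\qquad|\theta_s'|\le2\theta_s(1-\theta_s).\tag{7}$$
For integer $i$, let $\kappa_{s,i}=\sup_{[i,i+1]}\|v_s'\|$, $\kappa_i=\max_s\kappa_{s,i}$ and $B_i=B_{[i,i+1]}$.

Expand the resolvent about the midpoint of $[e^{-i-1},e^{-i}]$. The series converges with ratio below $1/2$, and the off-diagonal block of its first $n$ terms has rank at most $n$. Hence $\sigma_{2n+1}(B_i)\le C2^{-n}$. It follows that
$$\|A\|_p^p\le C\|A\|^{p/2}\tag{8}$$
whenever $A$ is $B_i$ multiplied on either side by an orthogonal projection.

### 2.2 The staircase

Define a walk by $V_{i+1}-V_i=(-1)^{i+1}\ln J_i$, and weights $c_i=\exp[2(-1)^{i+1}V_i]$, so that $c_ic_{i+1}=J_i^{-2}$. On side $s$, relabel the weights $c_{(1)},c_{(2)},\dots$ moving away from the cut. Then
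$$y_s:=\frac{a_s}{c_{(1)}}=\cfrac1{\omega c_{(1)}+\cfrac1{\omega c_{(2)}+\cdots}},\qquad u=\ln y_-+\ln y_+ .$$

Add the weights one after another, each continuously, placing $c_{(1)},c_{(3)},\dots$ in a sum $M$ and the others in a sum $R$. After the last site, append an infinite weight. The point $(M,R)$ traces a staircase, which we parametrize by $MR=e^{2\Gamma}$. Let $\Gamma_e$ be the smaller of the two parameter values at which the halves run out of sites.

The continued fraction is a composition of the increasing maps $f_m(y)=1/(m+1/y)$ and $g_r(y)=r+y$. These satisfy $f_m\circ g_r\le g_r\circ f_m$. Reordering them shows that, at every point of the staircase and for every $\omega$,
$$\frac{\omega R}{1+\omega^2MR}\le y_s(\omega)\le\frac{1+\omega^2MR}{\omega M}.\tag{9}$$
Estimates of this type are classical for Krein strings [13]. In particular,
$$\Big|\ln y_s(e^{-\Gamma})-\tfrac12\ln\frac{R(\Gamma)}{M(\Gamma)}\Big|\le\ln2 .\tag{10}$$

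We measure the turning of the staircase by
$$\xi_{s,j}=\tfrac12\min\Big(\ln\frac{M(j+2)}{M(j)},\ \ln\frac{R(j+2)}{R(j)}\Big)\in[0,1].$$
Apply (9) at the points $i-n$ and $i+1+n$, with $\omega=e^{-i}$ and $\omega=e^{-i-1}$. By (7), the integral $\int_i^{i+1}(1-\theta_s)$ is at most $e^{-2n}$ plus half the growth of $\ln M$ between those points. The same holds for $\theta_s$ and $\ln R$.

If all the intervening $\xi_{s,j}$ are below $1/2$, then the same sum grows more slowly in all the overlapping intervals $[j,j+2]$. Using the last inequality in (7), we obtain in every case
$$\kappa_{s,i}^2\le C\Big(e^{-2n}+\sum_{|j-i|\le n}\xi_{s,j}\Big),\qquad n\ge0.\tag{11}$$
Choosing the first $n$ for which the sum exceeds $e^{-2n}$ gives
$$\kappa_{s,i}^2\le C\sum_je^{-|j-i|}\,\xi_{s,j}^{1/2}.\tag{12}$$

### 2.3 Counting singlets

Intervals below have integer endpoints. Call $I$ a *singlet interval* with parameter $\delta$ if:

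- its length is $2\delta^2+O(1)$, and $\kappa_i\le Ce^{-\delta/3}$ throughout;
- the slopes of $\ln y_-$ and $\ln y_+$ have the same sign on $I$;
- $u$ vanishes in the middle half of $I$.

**Lemma 1.**

(a) For every finite interval, $\|B_I\|_p^p\le C+C\sum_s\sum_{j\in I}\xi_{s,j}^q$.

(b) The two tails $\Gamma\le1$ and $\Gamma\ge\max(1,\lceil\Gamma_e\rceil)$ satisfy $\|B_I\|_p^p\le C$.

(c) Suppose that on $[i,i+1]$ either $|u|\ge\delta$, or $\kappa_i\le Ce^{-\delta/3}$ and the two slopes have opposite signs. Then $\|B_i\|_p^p\le Ce^{-c\delta}$.

(d) If $I_1,\dots,I_m$ are disjoint singlet intervals with parameters $\delta_i\ge ci^{1/4}$, then
$$m\ln2-C\le S_\alpha\le m\ln2+C+2\Big\|B-\sum_iB_{I_i}\Big\|_p^p .$$

*Proof.* We have
$$\|\operatorname{Re}(v_-v_+^T)\|\le\sqrt{\theta_-\theta_+}+\sqrt{(1-\theta_-)(1-\theta_+)}.$$
When the slopes are opposite, this is at most $C\kappa_i$. With (6) and (8), that proves (c).

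For (a), the indices with $\kappa_i>1/4$ divide $I$ into runs on which neither slope changes sign. On a run with opposite slopes, $\|B_i\|\le C\kappa_i$. On a run with slopes of equal sign, $|u'|\ge1$, so the run contributes at most $C$. Therefore $\|B_I\|_p^p\le C+C\sum_{i\in I}\kappa_i^{p/2}$, and (12) gives (a).

For the first tail in (b), use $u\le2\Gamma$. For the second, one side has $\xi_{s,j}=0$ for $j\ge\Gamma_e$. By (11), its vector $v_s$ converges exponentially along the tail. Projecting on the real and imaginary parts of the limit gives an operator of rank at most two and norm at most one. The remainder is summable by (8).

For (d), note that on a singlet interval each $v_s$ is nearly constant. The two vectors are both nearly real or both nearly imaginary, and $u'$ is nearly $\pm2$. Since $\int_{\mathbb R}d\Gamma/\cosh\Gamma=\pi$, there are real unit vectors $f_\pm^i$ with
$$\|B_{I_i}-f^i_-(f^i_+)^T\|\le e_i,\qquad e_i=Ce^{-c\delta_i}.$$
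By (8), the part of $B_{I_i}$ whose range is orthogonal to $f^i_-$ has $\|\cdot\|_p^p\le Ce^{-c\delta_i}$. Thus $\sum_iB_{I_i}$ is an operator of rank at most $m$ plus a term of bounded $p$-norm. Weyl's inequalities and (5) give the upper bound.

For the lower bound, put $\Phi_i=|F_{I_i}(h)|$ and $\Phi_0=1-\sum_i\Phi_i\ge0$. The Cauchy–Schwarz inequality gives $\langle f^i_\pm,\Phi_if^i_\pm\rangle\ge1-2e_i$. Consequently $Bf^i_+=f^i_-+O(\sqrt{e_i})$. Also, the isometry $\psi\mapsto(\Phi_j^{1/2}\psi)_{j\ge0}$ sends $f^i_\pm$ to within $O(\sqrt{e_i})$ of a unit vector supported in slot $i$, so both families are nearly orthonormal.

Testing $B$ on the span of the $f^i_+$ with $i\ge i_0$ now gives
$$\sigma_{m-i_0+1}\ge1-C\Big(\sum_{i\ge i_0}e_i\Big)^{1/2}.$$
The resulting deficits in (5) are summable over $i_0$. ∎

## 3. Entanglement statistics of the random chain

From now on $\xi_{s,j}$ refers to the infinite half-lines. On each side, the value for a finite half-chain exceeds it for at most two indices, so Lemma 1(a) is unaffected.

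### 3.1 Turning of the staircase

Let $\mathcal F_j$ be generated by the couplings on one side, up to the site $\tau$ being traversed at $\Gamma=j$.

**Lemma 2.** For $j\ge1$, $\ \mathbb E[\xi_{s,j}^q\mid\mathcal F_j]\le C/j$.

*Proof.* Let $O$ and $E$ be the accumulated weights of odd and even sites at $\Gamma=j$. Consider the strip
$$-\tfrac12\ln E-2\le V\le\tfrac12\ln O+2,$$
whose width is $j+4$. Since $J_i\le1$, odd sites are local maxima of $V$ and even sites are local minima. If site $\tau$ lies outside the strip, the staircase reaches $j+2$ within one further site, and $\xi_{s,j}\le e^{-2j}$.

Otherwise the staircase reaches $j+2$ no later than the exit site $T$. Let $d_i^\pm$ be the distances of $V_i$ from the two walls, set to zero beyond the corresponding wall. The growths of $\ln O$ and $\ln E$ are at most $C\sum_ie^{-2d_i^\pm}$, with $i$ running from $\tau$ to $T$. Bounding their minimum by their geometric mean gives, for any small $\beta>0$,
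$$\xi_{s,j}^q\le C\sum_{i,i'}e^{-\beta d_i^+}e^{-\beta d_{i'}^-}.$$

The odd and even subsequences of $V$ are nondegenerate centered random walks. We apply to each the standard consequence of the gambler's-ruin estimates [14, Section 5.1]: starting at distance $r$ from one wall, the expected number of visits before exit to a unit layer at distance $m$ from the other wall is at most $C(r+1)(m+1)/j$. The exit step is covered by the exponential tails of the increments.

Given the earlier of $i$ and $i'$, at distance $r$ from its wall, the sum over the later index therefore has mean at most $C(r+1)/j$. The remaining sum of $(r+1)e^{-\beta r}$ has bounded mean, by the same estimate. ∎

The variable $\xi_{s,j}$ is bounded and $\mathcal F_{j+2}$-measurable. Treating even and odd $j$ separately, we obtain for every $\lambda$
$$\mathbb E\exp\Big(\lambda\sum_{j_1\le j<j_2}\xi_{s,j}^q\Big)\le C_\lambda(j_2/j_1)^{C_\lambda}.\tag{13}$$

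### 3.2 The Brownian singlet count

Let $W_\pm$ be independent Brownian motions started at zero. Let $T_s(\Gamma)$ be the time at which the range of $W_s$ reaches $\Gamma$, and let $\zeta_s(\Gamma)$ be the maximum plus the minimum at that time. The function $\zeta_s$ has slope $+1$ or $-1$, according to which extremum is advancing.

By excursion theory, excursions from that extremum deeper than $r$ occur at rate $d\Gamma/r$. The slope therefore flips at the points of a Poisson process of intensity $d\Gamma/\Gamma$, which we call *kinks* (compare [15]). Excursions of depth between $\Gamma-\sqrt\Gamma$ and $\Gamma$ form an independent Poisson process of *near-kinks*. Its intensity is $O(\Gamma^{-3/2})$ for $\Gamma\ge4$.

Put $\hat u=\zeta_--\zeta_+$, and let $N[\Gamma_1,\Gamma_2]$ count its zeros in $[\Gamma_1,\Gamma_2]$. At successive kinks, $\hat u$ alternates between *flat* segments and *steep* segments of slope $\pm2$.

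Let $\varrho=\hat u/2\Gamma\in[-1,1]$ and $\varsigma=\hat u'/2$. In the time $\ln\Gamma$, we have $\dot\varrho=\varsigma-\varrho$. The slope jumps from $\pm1$ to $0$ at rate $2$, and from $0$ to each of $\pm1$ at rate $1$.

Set $\gamma=2\Lambda(t)$, so that $\gamma^2+3\gamma+1=2^t$. For $\varrho>0$ define
$$\varphi_1=\frac1{(1+\varrho)^\gamma},\qquad\varphi_0=\frac{\gamma+1+\varrho}{(1+\varrho)^{\gamma+1}},\qquad\varphi_{-1}=\frac{2^t+2(\gamma+1)\varrho+\varrho^2}{(1+\varrho)^{\gamma+2}},$$
and extend by $\varphi_\varsigma(-\varrho)=\varphi_{-\varsigma}(\varrho)$. Since $\gamma>-1$, these functions are bounded above and away from zero. Substitution shows that the generator maps $\varphi$ to $\gamma\varphi$. Moreover $\varphi_{-1}(0^+)=2^t\varphi_1(0^+)$, which compensates the jump of $N$ at a zero. Hence
$$\mathcal M(\Gamma)=2^{tN[1,\Gamma]}\,\Gamma^{-\gamma}\varphi_\varsigma(\varrho)\tag{14}$$
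is a martingale. Its exponent is the one found in [6, 7].

Let $Q_{k,l}$ be the probability measure with density $\mathcal M(2^l)/\mathcal M(2^k)$, for real $0\le k\le l$. We call $[2^j,2^{j+1}]$ *window $j$*. Under any such measure $Q$:

- the total kink rate lies between $c/\Gamma$ and $C/\Gamma$, because $\varphi$ is bounded above and below;
- near-kinks keep their law;
- the density contributed by one window has bounded conditional moments of all orders.

A family of random variables $\Delta$ is *tame* if $\mathbb E_Qe^{\lambda|\Delta|}\le C_\lambda$ for every $\lambda$, uniformly in $k$, $l$ and all lengths involved. Finite sums of tame variables are tame.

We will also use the following consequence of the Cauchy–Schwarz inequality. If $\mathbb E[e^{2Z_i}\mid\text{past}]\le e^{A_i}$ for an adapted sequence $Z_i$, then
$$\mathbb Ee^{\sum Z_i}\le\big(\mathbb Ee^{\sum A_i}\big)^{1/2}.\tag{15}$$

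### 3.3 Coupling the chain to Brownian motion

The walks $V_{x\pm i}-V_x$ are independent and have bounded means. Embed their centered steps in $W_\pm$ by Skorokhod's randomized exit intervals. The oscillation of $W_s$ during a step has exponential tails. Let $\mathcal G(\Gamma)$ be the history of both sides up to the times $T_s(\Gamma)$.

Call scale $k$ *well coupled* if, on both sides, at most $8^{k+2}$ steps begin before $T_s(2^{k+2})$, and $W_s$ oscillates by at most $2^{k/4}$ during each of them. This event is $\mathcal G(2^{k+3})$-measurable and fails with probability at most $Ce^{-c2^{k/4}}$.

On $\mathcal G(2^{k+3})$, the second moment of the density of $Q$ is at most $C^{k+1}$. So the last badly coupled scale $k^\circ$, which we take to be at least a large constant, satisfies
$$Q(k^\circ>k)\le Ce^{-c2^{k/4}}.\tag{16}$$

Let $r_s(m)$ be the range of $W_s$ during its first $m$ steps, or $1$ if that is larger. We claim that
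$$Q\big(|\log_2(r_s(m)/\sqrt m)|>j\big)\le Ce^{-c2^{j/4}}.\tag{17}$$
Indeed, let $n_k$ be the number of steps begun while the range crosses window $k$. Given $\mathcal G(2^k)$, these steps have their original law. For $A\ge1$, the event $n_k>A4^k$ has conditional probability at most $Ce^{-cA}$. The event that $n_k<4^k/A$ and scale $k$ is well coupled has conditional probability at most $Ce^{-c\sqrt A}$.

Both events involve a bounded number of windows, so the same bounds hold under $Q$ with new constants. A range that is too large by a factor $2^j$ requires $n_k\le C4^{k-j}$ at $k=j+\log_2\sqrt m+O(1)$. A range that is too small requires, apart from an exponentially unlikely delay before $T_s(1)$, that $n_i\ge c4^{i+j}2^{k-i}$ for some $i\le k=\log_2\sqrt m-j+O(1)$. Summing these bounds and using (16) proves (17).

We next record two deterministic properties of a well-coupled window $k>k^\circ$. They hold on the window and within $O(\sqrt\Gamma)$ of it, with $\delta=\Gamma^{1/4}$.

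First, the maximum plus minimum of a path is a 1-Lipschitz function of its range. Moving the path by at most $r$ therefore changes this function by at most $4r$. The logarithms of the staircase sums differ from those of their largest terms by $O(k)$. By (10), for $\Gamma\le\Gamma_e+1$,
$$\ln y_\pm=\mp(-1)^x(\zeta_\pm+2V_x)+O(\delta),\qquad u=(-1)^x\hat u+O(\delta).\tag{18}$$

Second, call kinks and near-kinks *marks*. Then
$$\xi_{s,j}\le e^{-\delta}\quad\text{unless there is a mark within }C\delta\text{ of }j.\tag{19}$$
To see this, suppose $\xi_{s,j}>e^{-\delta}$. An odd site and an even site traversed in $[j,j+2]$ then each carry at least a fraction $e^{-2\delta}$ of the corresponding sum. So $W_s$ oscillates by at least $j-C\delta$ while its range lies within $C\delta$ of $j$. Without a mark, that oscillation is at most $j-\sqrt j+O(\delta)$, a contradiction.

### 3.4 The entropy and the singlet count

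**Proposition 3.** The difference $S_\alpha(x)-N[1,\sqrt d]\ln2$ is tame.

*Proof.* Fix $\lambda$, and let $\varepsilon>0$ be chosen later. Define
$$K_k=1+\#\{\text{kinks in window }k\}+\sum_s\sum_{2^k\le j<2^{k+1}}\xi_{s,j}^q .$$
By (13), $\mathbb Ee^{\mu K_k}\le C_\mu$ and $\mathbb Ee^{\mu(K_0+\dots+K_k)}\le C_\mu^{k+1}$ for every $\mu$.

Let $k^*$ be the larger of $k^\circ$ and the last $k$ with $K_k>\varepsilon k$. A mark at $\Gamma$ is *dangerous* if $|\hat u(\Gamma)|\le20\sqrt\Gamma$. Window $k$ is *regular* if $k>k^*$ and windows $k-1$, $k$, $k+1$ contain no dangerous mark.

*Decomposition of the energy axis.* Suppose that $\Gamma$ is within $5\sqrt\Gamma$ of a regular window and that $|\hat u(\Gamma)|\le\sqrt\Gamma$. Then there is no mark within $8\sqrt\Gamma$, since such a mark would be dangerous. By (11) and (19), $\kappa_i\le Ce^{-\delta/3}$ nearby, as long as we stay $2\delta$ below $\Gamma_e$. By (18), the slopes of $\ln y_\pm$ have the same sign there exactly when $\hat u$ is steep.

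Take every zero $\Gamma\le\Gamma_e-2\sqrt{\Gamma_e}$ of $\hat u$ that lies within $\sqrt\Gamma$ of a regular window. The intervals $[\Gamma-\sqrt\Gamma,\Gamma+\sqrt\Gamma]$, rounded outwards, are disjoint singlet intervals. What remains of the line is of four kinds.

1. The two tails are bounded by Lemma 1(b).
2. Each irregular window leaves a bounded number of intervals, which contribute $CK_k$ by Lemma 1(a).
3. If the last stretch $[\Gamma_e-4\sqrt{\Gamma_e},\Gamma_e+1]$ meets a regular window, then either $|\hat u|>\sqrt\Gamma$ throughout it, or there is no mark near it. It contributes $C$ by Lemma 1(c), or by Lemma 1(a) and (19), and contains at most one zero.
4. On every other unit interval, either $|\hat u|>\sqrt\Gamma$ throughout, or $\hat u$ is flat and no mark is near. These contribute at most $\sum_iCe^{-ci^{1/4}}$ by Lemma 1(c).

An irregular window contains at most $K_k$ zeros. Writing $\Gamma_e^+=\max(1,\Gamma_e)$, Lemma 1(d) gives
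$$\big|S_\alpha-N[1,\Gamma_e^+]\ln2\big|\le C\sum_{k\le k^*}K_k+C\varepsilon\mathcal D.\tag{20}$$
Here $\mathcal D$ is the sum of $\ln\Gamma$ over all dangerous marks above a large constant scale. It does not depend on $\varepsilon$.

*The first term.* If $k^*=k$ exceeds its constant lower limit, then scale $k$ is badly coupled or $K_k>\varepsilon k$. This has probability at most $C_Ae^{-Ak}$ for every $A$.

Scale $k+1$ is then well coupled. On that event, both the failure at scale $k$ and $K_0,\dots,K_k$ are determined by $\mathcal G(2^{k+4})$. Hölder's inequality gives
$$\mathbb E_Q\big[e^{\mu(K_0+\dots+K_k)};\,k^*=k\big]\le C_\mu^{k+1}(C_Ae^{-Ak})^{1/3}.$$
This is summable for large $A$, so the first term in (20) is tame.

*The second term.* We show that $\mathbb E_Qe^{c\mathcal D}\le C$ for some $c>0$. For the near-kinks this follows from their intensity $O(\Gamma^{-3/2})$.

Call a kink *primary* if it ends a steep segment with $|\hat u|\le20\Gamma^{2/3}$. A dangerous kink at $\Gamma$ is of one of three kinds:

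- it is primary;
- it immediately follows a primary kink located above $\Gamma^{3/4}$;
- it ends a kink-free stretch $(\Gamma^{3/4},\Gamma)$.

For the third kind, the sum of $\ln\Gamma$ is at most four times its last term. That term has an exponential tail, because the kink rate is at least $c/\Gamma$.

The first two kinds contribute at most $7/3$ times the sum of $\ln\Gamma$ over primary kinks. A steep segment starting at $\Gamma_i$ meets the region $|\hat u|\le20\Gamma^{2/3}$ in a single interval, beginning at some $\Gamma\ge\Gamma_i$ and of length $O(\Gamma^{2/3})$. It ends there with conditional probability $O(\Gamma^{-1/3})$.

Apply (15) with $Z_i=\frac1{12}\ln\Gamma$ when the segment ends in a primary kink at $\Gamma$, and $Z_i=0$ otherwise. We may take $A_i=C\Gamma_i^{-1/6}$. The sum of the $A_i$ has all exponential moments, by domination by a Poisson process. This proves the bound on $\mathcal D$, and we now choose $\varepsilon$ small in terms of $\lambda$.

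*The upper endpoint.* Up to $k^\circ+C$, the quantity $\log_2\Gamma_e^+$ equals the smaller of the logarithmic ranges of $W_\pm$ over the two half-chains. By (16) and (17), $|\log_2(\Gamma_e^+/\sqrt d)|$ has a doubly exponential tail. The number of kinks between $\Gamma_e^+$ and $\sqrt d$ is therefore tame, and so is the number of zeros. ∎

*Proof of Theorem 2.* Take $Q=Q_{0,l}$ with $2^l=\sqrt d$. By (14), $\mathbb Ee^{tS_\alpha}$ is comparable to
$$d^{\Lambda(t)}\,\mathbb E_Qe^{t(S_\alpha-N[1,\sqrt d]\ln2)}.$$
Proposition 3 bounds the last factor above and, through Jensen's inequality, below. ∎

### 3.5 Separating short and long scales

To compare different cuts we need observables that depend on disjoint sets of couplings.

For short scales, let $Y_k(x)$ be the entropy $S_\alpha$ at the central cut of the open chain on sites $x-4^k+1,\dots,x+4^k$. By Proposition 3, $Y_k(x)-N[1,2^k]\ln2$ is tame.

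For long scales, start the linearly interpolated walk $V$ afresh from zero at $x\pm4^{k+2}$, moving away from $x$. Form the difference of the two maximum-plus-minimum functions, as for $\hat u$. Define
$$w_k(\Gamma)=\frac{\Gamma}{(1+\log_2(\Gamma/2^k))^2}.$$
Let $U_k^l(x)$ be $\ln2$ times the number of passages of this difference from one of the curves $\pm w_k$ to the other, within $[2^k,2^l]$. It depends only on the couplings beyond distance $4^{k+2}$ from $x$.

**Lemma 4.** With $N$ the count attached to the cut $x$, the following variable is tame:
$$\sup_{l\ge k}\ \sup_{|x'-x|\le4^{k+2}}\big|U_k^l(x')-N[2^k,2^l]\ln2\big|.$$

*Proof.* Let $r=\max_sr_s(4^{k+3})$. In a well-coupled window, the function defining $U_k^l(x')$ is within $C(r+\Gamma^{1/4})$ of $\hat u$. This is at most $w_k/2$ in every window $k+j$ with
$$j>j^*=C+k^\circ+2\log_2^+(r/2^k).$$
By (16) and (17), $j^*$ has a doubly exponential tail. A 2-Lipschitz function makes at most $C(j+1)^2$ passages in window $k+j$. Hence the passages and zeros in the windows with $j\le j^*$ are tame.

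Beyond these windows, every passage contains a zero of $\hat u$. Conversely, call a zero *short* if a kink occurs before $|\hat u|$ next reaches $2w_k$. The number of zeros exceeds the number of passages by at most twice the number of short zeros, plus a constant.

A zero in window $k+j$ is short with conditional probability at most $C(j+1)^{-2}$. The sum of $(j+1)^{-2}$ over all zeros is tame, since there is at most one zero between successive kinks. By (15), the number of short zeros is tame. ∎

## 4. The most entangled cut

We follow the barrier method developed for branching random walks [11, 16]. Set $t=t_*$ and $b=a_*\ln4$, so that
$$4^{\Lambda(t)}e^{-tb}=\tfrac14,\qquad\Lambda'(t)=a_*.\tag{21}$$
For a large integer $n$ and a small fixed $\varepsilon>0$, put
$$D=\frac3{2t}\ln n,\qquad\eta=\varepsilon\ln n,\qquad\ell=(\ln n)^2.$$
A tame variable exceeds $\eta$ with $Q$-probability smaller than any power of $n$. We can therefore impose that bound on polynomially many tame variables at once.

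### 4.1 Staying above a barrier

The process $(\varrho,\varsigma)$ restarts at each zero, up to a reflection. Optional stopping in (14) shows that the gaps between zeros, measured in $\ln\Gamma$, have Laplace transform $(\gamma^2+3\gamma+1)^{-1}$.

Under the tilted measure, continued to all larger scales, the gaps remain independent. Each is a sum of two exponential variables, with mean $(2\gamma+3)2^{-t}$. The wait for the first zero also has an exponential tail, because $\gamma>0$.

Let $\tau_0<\tau_1<\dots$ be the zeros, measured in $\log_2\Gamma$. By (21), the random walk $\omega_i=i\ln2-b(\tau_i-\tau_0)$ is centered.

We use two ballot estimates for centered nonlattice walks of finite variance [16], the second in time-reversed form. For $A\ge0$ and $0\le D\le C\ln m$,
$$\mathbb P\big(\min_{i\le m}\omega_i\ge-A,\ \omega_m\le A\big)\le C(1+A)^3m^{-3/2},\tag{22}$$
$$\mathbb P\big(\min_{i<m/2}\omega_i\ge-C,\ \min_{i\le m}\omega_i\ge-D-C,\ \omega_m\le-D\big)\ge cm^{-3/2}.\tag{23}$$

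Write $\hat X_j=N[2^k,2^{k+j}]\ln2-bj$. Call a sequence $X_0,\dots,X_m$ *confined* if $X_j\ge-C_0\ell$ for all $j$ and $X_m\le C_0\ell$, for some fixed constant $C_0$. For $m\le n$, we have
$$Q_{k,k+m}(\hat X\text{ confined})\le(m+1)^{-3/2}n^{o(1)}.\tag{24}$$
This is trivial for $m\le\ell^3$. Otherwise, discard the negligible event that some waiting time exceeds $\ell$. Confinement then guarantees that the zero with index $i_0=\lfloor(bm-C_0\ell)/\ln2\rfloor-1$ occurs, and that only $O(\ell)$ zeros follow it. Thus $\omega_i\ge-C\ell$ for $i\le i_0$ and $\omega_{i_0}\le C\ell^2$, so (22) applies.

Now let $X_j$ be either $Y_j(x)-bj$ or $U_k^{k+j}(x)-bj$. It differs from the corresponding $\hat X_j$ by a tame variable. Changing measure, and using (21), (24) and Hölder's inequality with one exponent close to one, gives
$$\mathbb Ee^{tX_m}\le C4^{-m},\qquad\mathbb E\big[e^{tX_m};X\text{ confined}\big]\le4^{-m}(m+1)^{-3/2}n^{o(1)}.\tag{25}$$

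For a matching lower estimate, take $k=0$. Let $\beta_j=0$ for $j\le n/3$ and $\beta_j=-D$ otherwise. Then
$$Q_{0,n}\big(\hat X_j\ge\beta_j-\eta\ \text{ for all }j\le n,\ \ |\hat X_n+D|\le\eta\big)\ge cn^{-3/2}.\tag{26}$$
To see this, require $\tau_0\le C$ and apply (23) with $m=\lfloor(bn-D)/\ln2\rfloor$. This forces $\tau_m=n+O(1)$. The barrier holds for $j\le n/3$ because $\hat X_j$ is automatically positive there once $m/2$ zeros have occurred. The number of zeros within $O(1)$ of $n$ is tame, which gives the endpoint condition.

### 4.2 Upper bound

Choose $n$ with $4^{n-1}<L\le4^n$. Let $\mathcal B$ be the event that
$$U_k^n(x')\le b(n-k)+\ell$$
for all $k\le n$ and all multiples $x'$ of $4^k$ in $[0,L]$. By (25) and a union bound, $\mathbb P(\mathcal B^c)\le Cne^{-t\ell}\to0$.

Fix a cut $x$, and set $m_+=bn-D+\eta$. Since $d\le4^n$, Proposition 3 gives $S_\alpha(x)\le N[1,2^n]\ln2+\Delta$ with $\Delta$ tame.

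Suppose that $\mathcal B$ holds, that $S_\alpha(x)>m_+$, and that all the tame errors are below $\ell$. Then $\hat X_n\ge-2\ell$. Lemma 4, applied to a nearest multiple of $4^k$, gives $\hat X_n-\hat X_k\le2\ell$ for all $k\le n$. So $\hat X$ is confined.

Markov's inequality and (24) now yield
$$\mathbb P\big(S_\alpha(x)>m_+,\ \mathcal B\big)\le e^{-tm_+}4^{n\Lambda(t)}n^{-3/2+o(1)}=4^{-n}n^{-t\varepsilon+o(1)}.$$
Summing over $x$ proves the upper bound in (3).

### 4.3 Lower bound

Consider a box of $4^n$ consecutive cuts. Call $x$ *good* if the following three conditions hold.

1. $Y_j(x)-bj\ge\beta_j-2\eta$ for all $j\le n$.
2. $|Y_n(x)-bn+D|\le2\eta$.
3. $|Y_k(x)+U_k^l(x')-Y_l(x)|\le3\eta$ for all $k\le l\le n$ and $|x'-x|\le4^{k+2}$.

A cut is good whenever the event in (26) holds and all the tame errors are at most $\eta$. Let $Z$ be the number of good cuts in the box. Changing measure gives
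$$\mathbb EZ\ge c\,4^n4^{n\Lambda(t)}e^{-t(bn-D+\eta)}n^{-3/2}=c\,n^{-t\varepsilon}.\tag{27}$$

Next take two cuts with $2\cdot4^k\le|x-x'|<2\cdot4^{k+1}$. The three sequences
$$(Y_j(x))_{j\le k},\qquad(Y_j(x'))_{j\le k},\qquad(U_k^l(x))_{l\ge k}$$
depend on disjoint sets of couplings, and so are independent. Put
$$X=Y_k(x)-bk,\qquad X'=Y_k(x')-bk,\qquad X''=U_k^n(x)-b(n-k).$$
If both cuts are good, then $X+X''$ and $X'+X''$ both lie within $5\eta$ of $-D$. Hence
$$X+X'+X''\ge X'-D-5\eta\ge\beta_k-D-7\eta .$$

The case $X'>\ell$ has probability at most $4^{-n-k}n^Ce^{-t\ell}$, by the first bound in (25). This is negligible. If $X'\le\ell$, conditions 1 and 3 show that all three centered sequences are confined. The second bound in (25) then gives
$$\mathbb P(x,x'\text{ good})\le\frac{4^{-n-k}\,e^{t(D-\beta_k)}\,n^{7t\varepsilon+o(1)}}{(k+1)^3(n-k+1)^{3/2}}.$$

There are $O(4^{n+k})$ such pairs. The factor $e^{t(D-\beta_k)}$ equals $n^{3/2}$ for $k\le n/3$ and $n^3$ otherwise. Summing over $k$, and adding the pairs at distance zero or one, we find
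$$\mathbb EZ^2\le3\,\mathbb EZ+n^{7t\varepsilon+o(1)}.$$
With (27), this gives $\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2\ge n^{-9t\varepsilon-o(1)}$.

In particular, with at least this probability the box contains a cut with $Y_n(x)\ge bn-D-2\eta$. That event depends on fewer than $3\cdot4^n$ consecutive couplings.

Now take the largest $n$ with $4^n\le L/(\ln L)^{10t\varepsilon}$. The chain contains at least $cn^{10t\varepsilon}$ disjoint regions of this size. They are independent, so with probability tending to one some region contains such a cut.

It remains to pass from $Y_n(x)$ to the full chain. For these cuts $d\ge4^n$, so Proposition 3 bounds $Y_n(x)-S_\alpha(x)$ above by a tame variable. Changing measure to $Q_{0,n}$ gives, for every $A$,
$$\mathbb P\big(Y_n(x)\ge bn-D-2\eta,\ S_\alpha(x)<Y_n(x)-\eta\big)\le C_A4^{-n}n^{-A}.$$
The sum over all $x$ tends to zero. Therefore, with probability tending to one,
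$$\max_xS_\alpha(x)\ge a_*\ln L-\Big(\frac3{2t}+C\varepsilon\Big)\ln\ln L .$$
Since $\varepsilon$ is arbitrary, Theorem 1 is proved. ∎

## 5. Ising chains and matrix product states

### 5.1 Transverse field Ising model

Consider an open Ising chain of $L/2$ spins, with transverse fields $J_1,J_3,\dots$ and bonds $J_2,J_4,\dots$. Our assumption of equal logarithmic means is its criticality condition [3].

The Majorana coupling matrix of this chain is gauge equivalent to $h$. The eigenvalues of the restricted covariance matrix come in opposite pairs. Each pair supplies one mode to the Ising chain and two to the XX chain. Hence $S_\alpha^{\rm Ising}(j)=\frac12S_\alpha(2j)$, the relation found by Iglói and Juhász [17].

Adding one spin changes any Rényi entropy by at most $\ln2$ [18], so restricting to even cuts does not affect (3). We conclude that, in probability,
$$\max_jS_\alpha^{\rm Ising}(j)=\frac{a_*}2\ln L-\frac3{4t_*}\ln\ln L+o(\ln\ln L).$$
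In bits, the leading coefficient is $a_*/(2\ln2)\approx0.4165$, in agreement with [8].

### 5.2 Bond dimension

Let $\chi(L,\epsilon)$ be the smallest bond dimension of a normalized matrix product state within distance $\epsilon$ of the ground state.

**Corollary 5.** Fix $A>0$ and let $L^{-A}\le\epsilon\le1$. Then $\ln\chi(L,\epsilon)/\ln L$ converges in probability to $a_*$ for the XX chain, and to $a_*/2$ for the Ising chain.

*Proof.* A state of Schmidt rank $\chi$ at the cut $x$ has squared overlap at most $\chi e^{-S_\infty(x)}$ with the ground state. Distance at most one requires a squared overlap of at least $1/4$. Theorem 1 with $\alpha=\infty$ gives the lower bound.

For $\alpha<1$, the Schmidt weight beyond the first $\chi$ values is at most $(e^{S_\alpha(x)}/\chi)^{(1-\alpha)/\alpha}$. There is a matrix product state whose squared error is at most twice the sum of these weights over all cuts [19].

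Take $\chi=\lceil L^{a_*+\varepsilon}\rceil$, and choose $\alpha$ so small that $\varepsilon(1-\alpha)/2\alpha>2A+2$. By Theorem 1, the error is $o(L^{-A})$ with probability tending to one, and normalizing at most doubles it. The Ising case is identical, with $a_*/2$ in place of $a_*$. ∎

Thus the exponent is the same for every inverse-polynomial accuracy. This conclusion depends on the small Schmidt values of the exact state, which the singlet approximation omits.

## 6. Future directions

The analogy with branching random walks suggests that the remainder in (3) is tight. Our use of Hölder's inequality loses a factor $(\ln L)^{o(1)}$, so we have not proved this. We have also treated only single cuts of open chains, and blocks with two boundaries would need a rank-two version of (6).

For the random Heisenberg chain, the RSRG produces the same singlet statistics, and we expect (3) to hold with the same constants. Establishing this requires a replacement for the free-fermion analysis of Section 2.
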